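# Onset of imaginary eigenvalues in sparse bipartite graphs with losses and gain: exact exponents and the critical degree e

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bipartite random tight-binding graphs with $N$ nodes, connectivity $\alpha$ and balanced loss and gain of strength $\gamma$. For $N\to\infty$ at fixed mean degree $c=\alpha N/2$, we prove how the fraction of imaginary eigenvalues departs from its value at $\gamma\to0$, in both the $\mathcal{PT}$-symmetric and the pseudo-Hermitian setup. With Gaussian hopping and $c\ne e$, the excess is asymptotic to $C\gamma^{\kappa}$ with an explicit exponent $\kappa(c)<1$. At $c=e$ it is asymptotic to an explicit multiple of $\ln^{-4}(1/\gamma)$. With binary hopping and $c=e$ it has order $\ln^{-12}(1/\gamma)$. The last result settles the critical case, left open by Coste and Salez, of the problem of extended states at zero in Erdős–Rényi graphs.

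## I. Introduction

Non-Hermitian Hamiltonians describe open systems in which some units gain energy and others lose it. Real eigenvalues give oscillating modes, and imaginary ones give modes that grow or decay. The fraction $Q(\mathrm{Im})$ of imaginary eigenvalues thus measures the instability of a random network, in the spirit of May [1].

Moreno-Rodriguez, Martinez-Martinez, Mendez-Bermudez and Benisty [2] mapped $\langle Q(\mathrm{Im})\rangle$ numerically for bipartite graphs. They found a predominantly real sector that begins at $\alpha\approx1.73/N$. They fitted $\exp(-0.4N\alpha)$ at small $\alpha$, and laws proportional to $\gamma$ or $\gamma^{0.9}$ at larger $\alpha$. Barnett and El-Ganainy [3] pointed out that the spectrum of such models is determined by that of the passive graph. The problem at small $\gamma$ is therefore to count the eigenvalues of a sparse symmetric matrix near zero.

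For unweighted graphs the mass exactly at zero is known [4–6]. Following a prediction of Bauer and Golinelli [5], Coste and Salez [7] proved that the remaining mass in $(-\gamma,\gamma)$ is $o(\gamma^2)$ for $c<e$ and is not $o(\gamma)$ for $c>e$. They call the latter property *extended states at zero*, and they left $c=e$ open. Recent work [8] gives an absolutely continuous component for all $c>1$, but no rate at zero. For random weights, singularities at zero were discussed nonrigorously in [9], and Kühn [10] found numerically a density proportional to $|E|^{-0.61}$ for Gaussian weights at $c=4$. We know of no earlier formula for this exponent, nor of a determination of the critical law in either model.

Here we obtain the Gaussian law for every $c$ and the binary law at $c=e$. Section II defines the model and Sec. III reduces it to a recursion on a tree. Section IV states and proves the results, and Sec. V compares them with [2] and [10].

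## II. Preliminaries

The Hamiltonian is
$$H(\gamma,\alpha,N)=\begin{pmatrix}i\gamma I&U\\U^T&-i\gamma I\end{pmatrix},\tag{1}$$
where $U$ has size $N/2\times N/2$ and each entry is nonzero with probability $\alpha=2c/N$. Nonzero entries are standard normal (*Gaussian hopping*) or equal to 1 (*binary hopping*). The entries are independent in the pseudo-Hermitian setup, and independent subject to $U=U^T$ in the $\mathcal{PT}$-symmetric setup.

The results involve the system
$$a=ce^{-b},\qquad b=ce^{-a}.\tag{2}$$
It has one symmetric solution, $a=b=W(c)$, where $W$ is Lambert's function. A solution with $b-a=2x>0$ satisfies $ab=(x/\sinh x)^2$ and $\ln c=\ln(x/\sinh x)+x\coth x$. The last expression increases from 1 to $\infty$, so such a solution exists exactly when $c>e$, and it is unique.

We let $(a,b)$ be the symmetric solution for $c\le e$ and the one with $a<b$ for $c>e$. Set
$$\beta=ab,\qquad q_0=\frac{a+b+ab}{c}-1.\tag{3}$$
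Then $\beta<1$ except at $c=e$, where $a=b=1$.

We write $f\lesssim g$ when $f\le Cg$ with $C$ independent of the small parameter and of the running variables, and $f\asymp g$ when both inequalities hold.

## III. Properties of $H(\gamma,\alpha,N)$

### A. The limit of large graphs

Let $H_0=H(0,\alpha,N)$. Since $H^2=H_0^2-\gamma^2$, $Q(\mathrm{Im})$ is the fraction of eigenvalues of $H_0$ in $(-\gamma,\gamma)$ [3].

In both setups the graph converges locally to the Galton–Watson tree with Poisson($c$) offspring and independent edge weights. We use the following standard facts [11]. The mean eigenvalue distribution of $H_0$ converges weakly to $\mu=\mathbb E\mu_o$, where $\mu_o$ is the spectral measure of the tree at its root. For $\eta>0$, the variable $X=\int\eta(\eta^2+E^2)^{-1}\mu_o(dE)$ satisfies
$$X=1/Z,\qquad Z=\eta+\sum_{i=1}^Ku_i^2X_i.\tag{4}$$
Here $K$ is Poisson($c$), the $u_i$ are the weights, the $X_i$ are the copies of $X$ given by the subtrees, and all are independent. Note that $\eta X$ increases with $\eta$ and $X/\eta$ decreases.

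Put $q(\gamma)=\mu((-\gamma,\gamma))$. As $N\to\infty$, all limit points of $\langle Q(\mathrm{Im})\rangle$ lie in $[q(\gamma),q(\gamma+)]$, so the asymptotics below apply to each of them.

### B. A smoothed counting function

Define $L=\ln(1/\eta)$ and
$$m(\eta)=\eta\,\mathbb EX,\qquad \Delta(\eta)=m(\eta)-m(0+)=\int_{E\ne0}\frac{\eta^2}{\eta^2+E^2}\,\mu(dE).$$
It suffices to study $\Delta$. If $\Delta\sim C\eta^\kappa$ with $0<\kappa<2$, Karamata's Tauberian theorem for Stieltjes transforms [12] gives
$$q(\gamma)-q(0+)\sim C\,\frac{\sin(\pi\kappa/2)}{\pi\kappa/2}\,\gamma^\kappa.$$
Logarithmic laws transfer with the same constant, because for every $\epsilon\in(0,1)$
$$\Delta(\gamma^{1+\epsilon})-\gamma^{2\epsilon}\le q(\gamma)-q(0+)\le(1+\gamma^{2\epsilon})\Delta(\gamma^{1-\epsilon}).$$

## IV. Spectral properties of $H(\gamma,\alpha,N)$

**Theorem 1 (Gaussian hopping).** For every $c>0$ we have $q(0+)=q_0$. If $c\ne e$, there is $C(c)\in(0,\infty)$ such that, as $\gamma\to0$,
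$$q(\gamma)-q_0\sim C(c)\,\gamma^{\kappa},\qquad \kappa=\begin{cases}\frac2\pi\arccos\left(W(c)^2\right),&c<e,\\[2pt]\frac1\pi\arccos(ab),&c>e.\end{cases}$$
If $c=e$, then
$$q(\gamma)-q_0\sim\frac{3\pi^2\,\Gamma(1/4)^8}{512\,e}\,\frac1{\ln^4(1/\gamma)}.$$

**Theorem 2 (binary hopping).** If $c=e$, then $q(\gamma)-q(0+)\asymp\ln^{-12}(1/\gamma)$ as $\gamma\to0$.

In the binary case $q(0+)=q_0$ by [6], and $\mu$ is also the limiting spectral measure of the Erdős–Rényi graph. Theorem 2 therefore shows that this graph has extended states at zero at $c=e$, in the sense of [7].

### A. Gaussian hopping: an integral equation

In law $u^2=2\mathcal E\mathcal B$, with $\mathcal E$ standard exponential and $\mathcal B$ an independent Beta$(\frac12,\frac12)$ variable. With $\xi=\ln(\mathcal E/2\mathcal B)$, for fixed $Z>0$,
$$1-\mathbb E\exp(-e^yu^2/Z)=\mathbb E\frac{2\mathcal Be^y}{Z+2\mathcal Be^y}=\mathbb E\exp(-Ze^{\xi-y}).$$
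Define
$$P(y)=c\,\mathbb E\exp(-e^yZ),\quad \rho=-P',\quad v(y)=e^{y-L},\quad \mathcal Kf(y)=\mathbb Ef(\xi-y).$$
Averaging over the Poisson sum in (4) gives
$$P=c\,e^{-v-\mathcal KP},\qquad \rho=P\,(v+\mathcal K\rho),\qquad cm=\int vP.\tag{5}$$
This is a form of the Rodgers–Bray equation [13] in which the kernel is positive.

The density of $\xi$ is $k(x)=\mathbb E[2\mathcal Be^x\exp(-2\mathcal Be^x)]$. It is continuous, positive and $O(e^{-|x|/2})$. For $|t|<1/2$, $M(t)=\mathbb Ee^{t\xi}$ satisfies
$$M(t)M(-t)=\Gamma(\tfrac12+t)\Gamma(\tfrac12-t)/\pi=1/\cos\pi t.$$
Hence $\operatorname{Var}\xi=\pi^2/2$, and $\mathcal K^2$ is convolution with $k_2(x)=1/(2\pi\cosh(x/2))$, the density of $\xi-\xi'$ for an independent copy $\xi'$.

From $\rho=c\,\mathbb E[e^yZ\exp(-e^yZ)]$, together with $\mathbb EZ\lesssim1/\eta$ and $X\le1/\eta$, we get
$$\int\rho=c,\qquad \rho(y)\lesssim\min(1,e^{L-|y|}),\qquad e^{-y}\rho(y)\text{ is decreasing}.\tag{6}$$

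Equation (5) has a first integral. Similar identities are used for random matchings and for spatially coupled codes [14].

**Lemma 1.** For all $y$,
$$c(1+m)=\Phi(P(y),P(-y))+\Theta(y)+O(e^{|y|-L}),\tag{7}$$
where
$$\Phi(p,p')=p\ln\frac{ec}{p}+p'\ln\frac{ec}{p'}-pp',\qquad \Theta(y)=\mathbb E\int_0^\xi\!dx\int_0^{\xi-x}\!dx'\,\rho(y+x)\rho(-y+x').$$

*Proof.* Let $F=\mathcal KP$. The measure $\Pi=\mathbb P(\xi<z+z')\rho(z)\rho(z')\,dz\,dz'$ has both marginals equal to $F\rho$. By (5), $((1+F)P)'=-F\rho-vP$. So $\Pi$ has total mass $c-cm$, and
$$\Pi(z<y)=c-(1+F(y))P(y)+O(v(y)).$$
By inclusion–exclusion, the total mass also equals
$$\Pi(z<y)+\Pi(z'<-y)-\Pi(z<y,z'<-y)+\Pi(z>y,z'>-y).$$
The last two terms add up to $P(y)P(-y)-\Theta(y)$. Substituting $F=\ln(c/P)-v$ gives (7). ∎

Let $\Lambda=\{-L,L\}$ for $c\le e$ and $\Lambda=\{-L,0,L\}$ for $c>e$. Put $d(y)=\operatorname{dist}(y,\Lambda)$, and let $P_*(y)$ equal $a$ for $y\ge0$ and $b$ for $y<0$. Statements "as $d\to\infty$" are uniform in $L$ and in $y\in(-L,L)$.

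**Lemma 2.** $P-P_*\to0$ as $d\to\infty$.

*Proof.* Call a sequence of points $z$ *flat* if the $\rho$-mass within any fixed distance of $\pm z$ tends to zero. Since $\int\rho=c$, any sequence of intervals of diverging length contains a flat sequence. Along a flat sequence with $d(z)\to\infty$, every limit $(p,p')$ of $(P(z),P(-z))$ solves (2), by (5).

For $c>e$ we must exclude $p=p'=W(c)>1$. Use
$$2\phi(y)\phi(z)\le\phi(y)^2\frac{\rho(z)}{\rho(y)}+\phi(z)^2\frac{\rho(y)}{\rho(z)}$$
and $\mathcal K\rho\le\rho/P$ to obtain $\int\phi\,\mathcal K\phi\le\int\phi^2/P$. Take for $\phi$ the indicator of the $x$-neighbourhood of $\{z,-z\}$. In the limit $4x-O(1)\le4x/p$ for every $x$, so $p\le1$.

Thus $P-P_*\to0$ along flat sequences. Choose one on each side of $y$ and use the monotonicity of $P$. ∎

Letting $d\to\infty$ in (7) gives $c(1+m(0+))=\Phi(a,b)=a+b+ab$. Hence $q(0+)=q_0$.

For $\ell\in\Lambda$, the variable $e^\ell Z$ converges in law on $[0,\infty]$ along subsequences. Then $P(\ell+\cdot)$ and $\rho(\ell+\cdot)$ converge to *layers* $P^\ell$ and $\rho^\ell$. For $\ell=\pm L$ no subsequence is needed, by the monotonicity of $\eta X$ and $X/\eta$. The layers at $-L$, $0$ and $L$ fall from $c$ to $b$, from $b$ to $a$, and from $a$ to $0$, respectively. They are nonconstant Laplace transforms in $e^x$, so $\rho^\ell>0$ everywhere.

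### B. Gaussian hopping with $c\ne e$

Define $s\in(0,\frac12)$ by $\cos\pi s=\beta$. Let $\ell'$ be the point of $\Lambda$ preceding $L$, and put $y_*=(\ell'+L)/2$ and $D=d(y_*)$. Then $e^{-2sD}=\eta^\kappa$ in both regimes.

*Step 1: decay.* Since $Pv\lesssim e^{-|y-L|}$, iterating (5) gives
$$\rho=\mathcal L\rho+O(e^{-d/2}),\qquad \rho\ge\mathcal L\rho,\qquad \mathcal Lf(y)=\mathbb E[P(y)P(\xi-y)f(y-\xi+\xi')].\tag{8}$$
Fix $0<t<s$ and let $f=\sum_{\ell\in\Lambda}e^{-t|y-\ell|}$, so that $k_2*f\le f/\cos\pi t$. By Lemma 2 and dominated convergence, $\mathcal Lf\le\lambda f$ for some $\lambda<1$ wherever $|y|<L$ and $d$ exceeds a constant. Elsewhere $\rho\lesssim f$ by (6). The finite number $S=\sup\rho/f$ therefore obeys $S\le C+\lambda S$, and $\rho\lesssim e^{-td}$.

It follows that $(P(y_*),P(-y_*))$ solves (2) up to $O(e^{-tD})$. The Jacobian of (2) is $1-\beta\ne0$. Integrating $\rho$ from $\pm y_*$ then yields $|P-P_*|\lesssim e^{-td}$ on $(-L,L)$.

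*Step 2: amplitudes.* Choose $0<\epsilon\le t<s$ with $t'=t+\epsilon\in(s,\frac12)$, and set $r=\rho-\beta k_2*\rho$. For $|y|<L$,
$$|P(y)P(\xi-y)-\beta|\lesssim e^{-\epsilon(d(y)-|\xi|)},\qquad \mathcal K\rho(\xi-y)\lesssim e^{-t(d(y)-|\xi|)},$$
so (8) gives $|r|\lesssim e^{-t'd}$. For $|y|\ge L$ the same bound follows from (6).

Fourier inversion gives $\rho=r+G*r$, where $\hat G(\omega)=\beta/(\cosh\pi\omega-\beta)$. That is,
$$G(x)=g_0\frac{\sinh(1-s)x}{\sinh x}=g_0e^{-s|x|}+O(e^{-|x|}),\qquad g_0=\frac{\cot\pi s}{\pi}.$$
Hence $\rho\lesssim e^{-sd}$. Split $r$ according to the nearest point of $\Lambda$, and let $r^\ell=\rho^\ell-\beta k_2*\rho^\ell$. When the layers converge, dominated convergence gives
$$e^{sD}\rho(y_*+x)\to A_+e^{sx}+A_-e^{-sx},\tag{9}$$
with $A_+=g_0\int e^{-sx}r^L$ and $A_-=g_0\int e^{sx}r^{\ell'}$.

The same inversion gives $\rho^\ell(x)=Ae^{-s|x|}+O(e^{-t'|x|})$ at each end of a layer that faces the interior of $(-L,L)$. The numbers $A_\pm$ are among these amplitudes $A$.

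*Step 3: every such $A$ is positive.* Suppose $A=0$, say at a right end, and fix $t''\in(s,t')$. Truncate $\xi,\xi'$ in (8) and apply Lemma 2. This gives $\rho^\ell\ge\tilde k*\rho^\ell$ on a half-line $x\ge x_0$, where $\tilde k$ is an even kernel of mass at most 1 with $\lambda=\int\tilde k\,e^{t''x}>1$.

The function $\phi=(e^{t''(x-x_0)}-1)_+$ satisfies $\tilde k*\phi\ge\lambda\phi$. Hence $\int\rho^\ell\phi\ge\lambda\int\rho^\ell\phi$. This is impossible, because the integral is finite and positive.

*Step 4: the layer at $0$ is unique for $c>e$.* We use the sliding method [15]. Two subsequential layers $P_1,P_2$ are strictly decreasing fixed points of the order-reversing map $\mathcal Tf=ce^{-\mathcal Kf}$, and $|P_i-P_*|\asymp e^{-s|x|}$. The map $\mathcal T$ exchanges the translates $P_t^\pm=P_1(\cdot\mp t)$.

The tail estimates give $P_t^-\le P_2\le P_t^+$ for large $t$. Let $t_*\ge0$ be the least such $t$, and suppose $t_*>0$. Neither inequality is an identity, since applying $\mathcal T$ would then give $P_{t_*}^+=P_{t_*}^-$. As $k>0$, applying $\mathcal T$ shows that both are strict everywhere.

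Put $\bar P=P_{t_*}^+$. Outside a compact set, $\bar P\mathcal K\bar P\le\lambda<1$, because its limit at $\pm\infty$ is $\beta$. For $t$ slightly below $t_*$, the function $f=\max(P_t^--P_2,\,P_2-P_t^+,\,0)$ vanishes on that set. It also satisfies $f\le\bar P\mathcal Kf$, and hence $f\le\|f\|_\infty\bar P\mathcal K\bar P$. So $f=0$, contradicting minimality.

Thus $P_1=P_2$, and (9) holds without passing to subsequences.

*Step 5: evaluation.* Write $M_\pm=M(\pm s)$, so that $abM_+M_-=1$. Equations (5) and (9) give
$$e^{sD}\rho(-y_*+x)\to b(A_+M_+e^{-sx}+A_-M_-e^{sx}).$$
Linearizing the first equation of (5) at $\pm y_*$ gives
$$e^{sD}(P(y_*)-a)\to p_1=\frac{A_--A_+}s,\qquad e^{sD}(P(-y_*)-b)\to p_2=\frac{b(A_+M_+-A_-M_-)}s.$$
The function $\Phi$ is stationary at $(a,b)$, with quadratic part $-\frac12(p_1^2/a+2p_1p_2+p_2^2/b)$. For $\Theta$ we need
$$\mathbb E\int_0^\xi\!\!\int_0^{\xi-x}e^{\pm s(x-x')}=\frac{M_++M_--2}{2s^2},\qquad \mathbb E\int_0^\xi\!\!\int_0^{\xi-x}e^{\pm s(x+x')}=\pm\frac{M'(\pm s)}s-\frac{M_\pm-1}{s^2}.$$
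Insert these in (7) at $y_*$. The error $O(e^{-D})$ is negligible since $s<1/2$. The terms in $A_+^2$ and $A_-^2$ cancel, leaving
$$c\,\eta^{-\kappa}\Delta\to\frac bsA_+A_-\frac{d}{ds}\big[M(s)M(-s)\big]=\frac{\pi b\sin\pi s}{s\beta^2}A_+A_->0.$$
This proves Theorem 1 for $c\ne e$.

### C. Gaussian hopping with $c=e$

We first show that $\rho(y+x)/\rho(y)\to1$ as $d\to\infty$, locally uniformly in $x$. By $\rho\ge\mathcal L\rho$, these ratios have locally bounded integrals in $x$. By the monotonicity in (6), they are locally bounded and converge pointwise along subsequences.

A limit $f$ has $f(0)=1$, and $f\ge k_2*f$ by Fatou's lemma and Lemma 2. The centred random walk with step density $k_2$ is recurrent, so its nonnegative superharmonic functions are almost everywhere constant. Since $e^{-x}f$ is monotone, $f\equiv1$ and the convergence is locally uniform.

Chain this estimate and use $\rho^{\pm L}>0$. For every $\epsilon>0$ and $|y|<L$ we get
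$$\rho(y)\gtrsim e^{-\epsilon d(y)},\qquad \rho(y+x)\lesssim e^{\epsilon|x|}\rho(y).$$
So the error in (7) is $o(\rho^2)$, dominated convergence applies, and (5) gives $\rho(-y+x)/\rho(y)\to1$. Therefore
$$\Theta=\left(\tfrac12\mathbb E\xi^2+o(1)\right)\rho^2,\qquad \delta:=\ln P(-y)-1+P(y)=(\mathbb E\xi+o(1))\rho.$$
With $w=1-P(y)$ we have
$$\Phi=(1-w)(2-\ln(1-w))+e^w-P(-y)(e^{-\delta}-1+\delta)=3-\frac{w^4}{24}-\frac{\delta^2}2+O(|w|^5+|\delta|^3).$$
Since $w'=\rho$, $\Delta>0$ and $\operatorname{Var}\xi=\pi^2/2$, equation (7) becomes
$$\frac{\pi^2}4w'^2=(1+o(1))\left(e\Delta+\frac{w^4}{24}\right)\qquad(d\to\infty).$$
Integrate over $|y|\le L-d_0$. At the two endpoints, $w$ tends to nonzero limits of opposite signs, because the layers are strictly monotone. Letting $L\to\infty$ and then $d_0\to\infty$ gives
$$2L\sim\frac\pi2\int_{-\infty}^\infty\frac{dw}{\sqrt{e\Delta+w^4/24}}=\pi\left(\frac{24}{e\Delta}\right)^{1/4}\frac{\Gamma(1/4)^2}{4\sqrt\pi}.$$
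Solving for $\Delta$ completes the proof of Theorem 1. ∎

### D. Binary hopping with $c=e$: the law of $\ln X$

The points $Y_i=\ln X_i$ form a Poisson process with intensity $\nu=e\cdot\mathrm{Law}(\ln X)$. Let $\check\nu=e\cdot\mathrm{Law}(\ln Z)$ be its mirror image, and let $\bar\nu=\nu+\check\nu$. We keep $d(y)=\big||y|-L\big|$.

We use Mecke's formula repeatedly: the expectation of a sum over distinct Poisson points equals an integral against their intensities, with the remaining points forming an independent copy of the process.

**Lemma 3.** There is a constant $h_0$ such that, for large $L$:

(i) intervals of length $h_0$ in $[-L,L]$ have $\nu$-mass $\gtrsim L^{-4}$;

(ii) unit intervals in $[-L/2,L/2]$ have $\bar\nu$-mass $\lesssim L^{-4}$.

*Proof. Step 1: an exact relation.* Put
$$n(y)=\nu((y,\infty))-1,\qquad T(y)=e\,\mathbb P(\max_iY_i<y<\ln Z),\qquad w(y)=\tfrac12(n(-y)-n(y)).$$
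Outside a countable set, $1+n(-y)=e\,\mathbb P(\ln Z<y)=e^{-n(y)}-T(y)$. Equivalently,
$$n(y)+n(-y)=g(n(y))-T(y),\qquad g(x)=e^{-x}-1+x.\tag{10}$$
In particular $|n|\le2|w|+T$.

Let $\sigma=(n(y)+n(-y))/2$ and $\bar T=T(y)+T(-y)$. Adding (10) at $\pm y$ gives $1+\sigma-e^{-\sigma}\cosh w=-\bar T/2$, so $\sigma=w^2/4+O(w^4+\bar T)$. Subtracting gives
$$T(-y)-T(y)=2w-2e^{-\sigma}\sinh w=w^3/6+O(|w|^5+|w|\bar T).\tag{11}$$

*Step 2: a flux.* For a pair $y_1,y_2$, let $h=\ln(1+e^{-|y_1-y_2|})$, and define
$$B_\nu(y)=\tfrac12\iint\mathbf 1\{y_1\vee y_2<y<y_1\vee y_2+h\}\,d\nu\,d\nu,$$
$$J_0(y)=\tfrac12\iint\big(h-\operatorname{dist}(y,[y_1\wedge y_2,y_1\vee y_2])\big)_+\,d\nu\,d\nu.$$
Then $J_0'(y)=B_{\check\nu}(-y)-B_\nu(y)$. This balance between sums and harmonic sums also governs critical series–parallel networks [16].

Fix a smooth even probability density $\varphi$ that is positive exactly on $(-1,1)$. Put
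$$J(y)=\varphi*J_0(y)+\varphi*J_0(-y),\qquad r=\sqrt J,\qquad \bar w=\tfrac12e^{-|\cdot|}*w.$$
With $\theta=3/5$, define
$$R(y)=\max_ze^{-\theta|y-z|}r(z),\qquad V=|\bar w|+R.$$
The kernel of $\varphi*J_0$ is $O(e^{-|y_1-y|-|y_2-y|})$, and it is bounded below for $y_1,y_2\in[y-1,y+1]$. Hence
$$\bar\nu([y-1,y+1])\lesssim r(y)\lesssim\int e^{-|y-z|}\bar\nu(dz)=4\bar w'(y)\lesssim R(y).\tag{12}$$

We record some consequences.

- $R$ and $V$ are even and bounded, and a shift by $x$ changes them by at most a factor $Ce^{\theta|x|}$.
- $|w-\bar w|\lesssim R$.
- $R\gtrsim e^{-\theta d}$, because isolated roots give $\nu$ an atom of mass $e^{1-e}$ at $L$.
- On $[-L,L]$, Markov's inequality gives $T\lesssim e^{-d}+R\lesssim R$, and hence $|n|\lesssim V$.

*Step 3: error estimates.* Let $|y|\le L-2$ and $I=[y-1,y+1]$, with $R$ and $V$ evaluated at $y$. We claim that
$$\int_I|T-B_\nu|\lesssim V^{1/2}R^2,\qquad\text{and hence}\qquad\int_IT\lesssim R^2.\tag{13}$$
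Order the points as $X_1\ge X_2\ge\cdots$, padded with zeros, and let $T_2(z)=e\,\mathbb P(X_1<e^z<X_1+X_2)$. Since $Z\ge e^{y-1}$ forces $KX_1\gtrsim e^y$,
$$\int_I|T-T_2|\lesssim e^{-2y}\,\mathbb E\Big[KX_1\Big(\eta+\sum_{i\ge3}X_i\Big);\,X_1\le e^{y+1}\Big].$$
The term with $\eta$ is $O(e^{-d}R)=O(R^{5/2})$.

For the sum, apply Mecke's formula to $X_1$ and $X_i$. A further point must lie in $[Y_i,y+1]$. By Cauchy–Schwarz this costs a factor $C\nu([Y_i,y+1])^{1/2}$, including the weight $K$. As $3\theta/2<1$, the total is at most a constant times
$$R\int_{z\le y+1}e^{z-y}\big(e^{\theta|y-z|}R\big)^{1/2}\nu(dz)\lesssim R^{5/2}.$$

Next, $T_2$ is the integral defining $B_\nu$ with an extra factor between $e^{-n(y_2-)}$ and $e^{-n(y_2)}$, where $y_2$ is the lower point. This factor differs from 1 by $O((e^{\theta|y_2-y|}V)^{1/2})$. The indicator in $B_\nu$, integrated over $I$, is $O(e^{-|y_1-y|-|y_2-y|})$. This proves (13).

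We also claim that
$$\Big|\int f\,d(\nu-\check\nu)\Big|\lesssim V^{1/2}R\qquad\text{for Lipschitz }f\text{ with }|f|,|f'|\le e^{-|\cdot-y|}.\tag{14}$$
By (10) and integration by parts, the integral equals
$$\int f'(z)\,[g(n(z))-g(n(y))-T(z)]\,dz.$$
Since $n$ is bounded and $g'(0)=0$, the difference of the $g$ terms is $O(e^{3\theta|z-y|/2}V^{1/2}R)$. The same bound holds for $\int_{z-1}^{z+1}T$. For $|z|\le L-2$ this follows from (13), and otherwise from $e^{\theta|z-y|}R\gtrsim1$. This proves (14).

The kernel of $\varphi*B_\nu(y)$ and its gradient are both $O(e^{-|y_1-y|-|y_2-y|})$. So (14) allows us to replace $\check\nu$ by $\nu$ in $\varphi*B_{\check\nu}$, one variable at a time, at cost $O(V^{1/2}R^2)$. Combine this with (11) and (13), using $V^2R\le V^{1/2}(V^3+R^2)$ to replace $w$ by $\bar w$. We obtain
$$J'=\bar w^3/3+O\big(V^{1/2}(|\bar w|^3+R^2)\big)\qquad(|y|\le L-2).\tag{15}$$

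*Step 4: $R=r$ away from $\pm L$.* First, $V\to0$ as $d\to\infty$. Indeed, choose a sequence $z\in(|y|,L)$ that is far from both endpoints and flat for $\bar\nu$. There $R$ and $T$ tend to zero. By (10) and the uniqueness in (2), $n(\pm z)\to0$, so $\bar\nu((-z,z))\to0$.

Second, $|\bar w|^3=o(R^2)$ as $d\to\infty$. Otherwise $R^2\le C\bar w^3$ along a sequence with $y\ge0$, so that $R=o(\bar w)$. For each fixed $t$, (15) then gives $J'\sim\bar w(y)^3/3$ on $[y-t,y]$. Hence $R^2\ge J(y)\ge(t/3-o(1))\bar w^3$, a contradiction for $t>3C$.

Consequently $|J'|\le\theta R^2$ for $|y|\le L-d_0$, with $d_0$ a constant. If the maximum defining $R(y)$ is attained at $z\ne y$, then $R(z)=r(z)$ and $|J'(z)|=2\theta R(z)^2$. So such a $z$ has $|z|>L-d_0$.

To exclude these maximizers, consider $\chi=\lim_{\eta\to0}\eta X$. Two iterations of (4) give the recursion [6]
$$\frac1\chi=1+\sum_i\Big(\sum_j\chi_{ij}\Big)^{-1},$$
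where $i$ runs over the children of the root and $j$ over their children. By (2), $\mathbb P(\chi>0)=1/e$.

Given $\chi>0$, the number of children with exactly one positive $\chi_{ij}$ is Poisson(1). Keep only these children and iterate. This shows that $1/\chi$, given $\chi>0$, stochastically dominates the total size of a Poisson(1) Galton–Watson tree. That size exceeds $t$ with probability $\asymp t^{-1/2}$, so $\mathbb P(0<\chi<e^{-x})\gtrsim e^{-x/2}$.

Let $C_0$ be a uniform bound on $r$. Since $\theta>1/2$, (12) provides a constant $d_1>d_0$ such that, for large $L$,
$$r(L-d_1)\,e^{\theta d_1}>C_0e^{\theta d_0}.$$
For $0\le y\le L-d_1$, the point $L-d_1$ then gives a larger value in the definition of $R(y)$ than any $z$ with $|z|>L-d_0$. Thus $R=r$ for $|y|\le L-d_1$.

*Step 5: integration.* Work on $[0,L-d_2]$, with $d_2\ge d_1$ a large constant. There $V$ is small, $\bar w'\asymp r$, and
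$$(r^3)'=\tfrac12r\bar w^3\big(1+O(V^{1/2})\big)+O(V^{1/2}r^3).$$
Let $\mathcal S(y)=\max_{[0,y]}r^3+\bar w(y)^4$. Integration gives
$$r^3=r(0)^3+\lambda\bar w^4+O(\mathcal S^{1/8+2/3+1/4}),\qquad\lambda\asymp1.$$
The last exponent is $25/24$ and $\mathcal S$ is small, so the error can be absorbed. Therefore
$$\bar w'\asymp r\asymp r(0)+\bar w^{4/3}.$$
We have $\bar w(0)=0$ and $r(0)\to0$. Also $\bar w(L-d_2)\gtrsim1$, since $\bar w'\gtrsim e^{-\theta d}$. Separating variables gives $L\asymp r(0)^{-1/4}$ and $L-d_2-y\lesssim\bar w(y)^{-1/3}$.

So $r\gtrsim L^{-4}$ for $|y|\le L-d_2$, and $r\lesssim L^{-4}$ for $|y|\le L/2$. Part (ii) follows from (12).

For part (i), (12) and (14) give $\int e^{-|y-z|}\nu(dz)\gtrsim R(y)$ when $|y|\le L-d_2$. The contribution from $|z-y|>x$ is $O(e^{-(1-\theta)x}R(y))$. Fix $x$ large and take $h_0=2(x+d_2)$. ∎

### E. Binary hopping with $c=e$: proof of Theorem 2

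Let a dot denote $\eta\,\partial_\eta$. We show that $\dot m\asymp L^{-13}$. Integrating from $L$ to $\infty$ then gives $\Delta\asymp L^{-12}$.

Put $\tau=\dot X/X\in[-1,1]$. Define $p_0=\eta/Z$ and $\tau_0=1$. For each child $j$, define $p_j=X_j/Z$ and $\tau_j=\dot X_j/X_j$. Then $\sum_jp_j=1$, $\dot m=\mathbb E\dot p_0$, and
$$\dot p_j=p_j\sum_ip_i(\tau_j-\tau_i)=p_j(1-p_j)(\tau_j+\tau_j'),\qquad \tau_j'=-\sum_{i\ne j}\frac{p_i\tau_i}{1-p_j}.$$
For $j\ge1$, $\tau_j'$ is the logarithmic derivative of $X_j'=1/(Z-X_j)$, and $p_j=X_jX_j'/(1+X_jX_j')$.

By Mecke's formula, a sum over $j\ge1$ has mean zero if its bounded summand is antisymmetric under $(X_j,\tau_j)\leftrightarrow(X_j',\tau_j')$. This is the edge symmetry used in [6,7]. Apply it to the algebraic identity
$$\sum_k\frac{p_k}{2(1-p_k)}\sum_{i,j\ne k}p_ip_j(\tau_i-\tau_j)^2=\sum_kp_k(1-p_k)(\tau_k^2-\tau_k'^2).$$
Only $k=0$ survives on the right after averaging, and $1-\tau_0'^2\le2(1+\tau_0')$. Hence
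$$\mathbb E\sum_k\sum_{i,j\ne k}p_ip_jp_k(\tau_i-\tau_j)^2\le4\dot m.\tag{16}$$

*Lower bound.* Split $[-L,L]$ into consecutive intervals $I_1,\dots,I_{l_*}$ with lengths in $[h_0,2h_0]$, and let $\mathcal A_l=\{\ln X\in I_l\}$. Add two events of constant probability:

- $\mathcal A_0$: the tree is a single edge, so $X=\eta/(1+\eta^2)$ and $\tau\ge0$.
- $\mathcal A_{l_*+1}$: the tree is a single vertex, so $X=1/\eta$ and $\tau=-1$.

Let the $\tau^{(l)}$ be independent, with the laws of $\tau$ given $\mathcal A_l$. Put $\delta_l^2=\mathbb E(\tau^{(l)}-\tau^{(l+1)})^2$.

Restrict (16) to roots with exactly three children, whose subtrees lie in $\mathcal A_l,\mathcal A_{l+1},\mathcal A_l$. Then $p_1,p_2,p_3\gtrsim1$, and each configuration is counted a bounded number of times. Lemma 3(i) gives $\sum_l\delta_l^2\lesssim L^{12}\dot m$. Therefore
$$1\le\mathbb E\tau^{(0)}-\mathbb E\tau^{(l_*+1)}\le\sum_l\delta_l\lesssim(L^{13}\dot m)^{1/2}.\tag{17}$$

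*Upper bound.* For $j\ge1$ put
$$x_j=\tfrac12\ln(X_j'/X_j)=-\ln Z-\tfrac12\ln\big(p_j(1-p_j)\big).$$
Let $f_j$ be $4x_j/L$ truncated to $[-1,1]$, and let $f_0=1$. Since $f_j\dot p_j$ is antisymmetric for $j\ge1$,
$$\dot m=\mathbb E\sum_{j\ge0}f_j\dot p_j=\tfrac12\mathbb E\sum_{i,j}p_ip_j(f_i-f_j)(\tau_i-\tau_j).$$
A term involving the index 0 vanishes unless $-\ln Z<L/4$, that is, unless $p_0<e^{-3L/4}$. These terms contribute $O(e^{-3L/4})$.

In the other terms, Mecke's formula assigns the measure $\nu\otimes\nu\otimes\check\nu/e$ to
$$(y_1,y_2,y_3)=(Y_i,\,Y_j,\,\ln(Z-X_i-X_j)).$$
Relabel so that $p_1,p_2,p_3$ are proportional to $e^{y_1},e^{y_2},e^{y_3}$, and let $S=\max y_l-\min y_l$. If $p_1\le p_2$, then
$$0\le x_1-x_2=\tfrac12\ln\frac{p_2(p_1+p_3)}{p_1(p_2+p_3)}\le\tfrac12\sqrt{p_3/p_1}.$$
By symmetry, $p_1p_2|f_1-f_2|\le2L^{-1}e^{-S/2}$ in all cases. Triples with $S>L/10$ thus contribute $O(e^{-L/20})$.

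Both $-x_1$ and $-x_2$ lie in $[\min y_l,\max y_l+1]$. So for the remaining triples, $f_1\ne f_2$ forces all $|y_l|\le0.35L+1$. Group these triples by the intervals $I_l$. By Lemma 3(ii), each group has mass $O(L^{-12})$.

Given $y_1\in I_l$ and $y_2\in I_{l'}$ with $l\le l'$, the triangle inequality bounds the mean of $|\tau_1-\tau_2|$ by $2(\delta_l+\dots+\delta_{l'})$. Summing against $e^{-S/2}$ and using (17),
$$\dot m\lesssim e^{-L/20}+L^{-13}\sum_l\delta_l\lesssim e^{-L/20}+(L^{-13}\dot m)^{1/2}.$$
Hence $\dot m\lesssim L^{-13}$, which completes the proof of Theorem 2. ∎

## V. Discussion and conclusions

The predominantly real sector of [2] begins, as $\gamma\to0$, where $q_0=1/2$. This condition reads $(2+a)e^{-a}=3/2$ and gives $\alpha N\approx1.74$, close to the fitted value $1.73$. It uses only the Karp–Sipser expression (3). The new information in Theorems 1 and 2 is the dependence on $\gamma$.

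With Gaussian hopping that dependence is never linear as $\gamma\to0$ at fixed mean degree. The exponent tends to 1 as $c\to0$, to 0 as $c\to e$ from either side, and to $1/2$ as $c\to\infty$. The linear fit of [2] corresponds to the dense limit, where the semicircle law gives $2\gamma/(\pi\sqrt c)$ for small $\gamma/\sqrt c$. At $c=4$ our formula gives $\kappa\approx0.37$. This corresponds to a density exponent $-0.63$, close to Kühn's numerical value $-0.61$ [10].

The stability map also has a second distinguished point, $\alpha=2e/N$, inside the predominantly real sector. There, weak gain creates more additional unstable modes than any power of $\gamma$. The logarithmic exponent is 4 for Gaussian hopping and 12 for binary hopping, whereas Dyson's disordered chain has exponent 2 [17].

All results take $N\to\infty$ before $\gamma\to0$. The amplitude $C(c)$ is expressed through the layers and not in closed form. For binary hopping we have determined the order at $c=e$, but not a limiting constant or the exact laws at $c\ne e$.
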